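\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
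\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\vS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bk}{\overline{\kappa}}
\allowdisplaybreaks[1]

\begin{document}

\title{Homogenization on perforated domains for the evolutionary compressible Navier--Stokes system with adiabatic exponent $3/2<\gamma<3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system at fixed Mach number in a bounded three-dimensional domain perforated by up to order $\ve^{-3}$ holes of size at most $\ve^{\alpha}$. Small holes are known to be negligible if the pressure grows like $\vr^{\gamma}$ with $\gamma>3$, a condition that excludes all physical gases. We treat every $\gamma\in(\frac32,3)$, in particular the monoatomic value $\gamma=\frac53$. If $\alpha$ exceeds an explicit threshold and the data are well prepared, all finite energy weak solutions converge to the classical solution of the same system in the domain without holes. The convergence holds on the lifespan of the latter, with the optimal rate $\ve^{(\alpha-3)/2}$. The proof rests on a decay estimate for the energy stored at high densities, which holds for weak solutions and up to a no-slip boundary.
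\end{abstract}

\section{Introduction}

This paper concerns a viscous gas moving among a large number of small fixed obstacles. The obstacles have mutual distance at least $\ve$ and size at most $\ve^{\alpha}$ with $\alpha>3$, so their total capacity vanishes as $\ve\to0$. All characteristic numbers, including the Mach number, are of order one. We ask whether the obstacles disappear in the limit when the pressure obeys a physical growth law.

For incompressible fluids the picture is classical. Allaire \cite{All} showed that the limit is Darcy's law for $\alpha<3$, Brinkman's law for $\alpha=3$, and the original system for $\alpha>3$; see also \cite{FeiNamNec}. For compressible fluids, large holes were treated by Masmoudi \cite{Mas}, and quantitatively by H\"ofer, Ne\v casov\'a and Oschmann \cite{HofNecOsc}.

For tiny holes, the results depend on the exponent $\gamma$ in the pressure law $p\sim\vr^{\gamma}$. Steady flows were studied in \cite{FeiLu,DieFeiLu}. In the evolutionary case, Lu and Schwarzacher \cite{LuSch} proved that sufficiently small holes are negligible for $\gamma>6$, and Pokorn\'y and Sk\v r\'i\v sovsk\'y \cite{PokSkr} extended this to heat-conducting fluids. The best available result is due to Oschmann and Pokorn\'y \cite{OscPok}. It requires
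\[
\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\},
\]
and they discuss why the restriction $\gamma>3$ seems to be optimal in terms of the dimension. Physical gases, however, have $\gamma\le\frac53$, and weak solutions exist for $\gamma>\frac32$. The same gap is present for a single fixed obstacle, cf.\ \cite{BraNec,OscPok}. The range $\gamma>\frac32$ was reached by Feireisl, Roy and Zarnescu \cite{FeiRoyZar} for a small body that moves with the fluid, where test functions need not vanish on the body.

Other pressure laws have been admitted by modifying the problem so that high densities are suppressed. One way is to let the Mach number tend to zero at a prescribed rate \cite{HofKowSch,BelFeiOsc,BelLemMarOsc}. In particular, Basari\'c and Chaudhuri \cite{BasCha}, whose paper is our starting point, treat the Navier--Stokes--Fourier system with a pressure of growth $\vr^{5/3}$ and Mach number $\ve^m$, $3<\alpha<m$. For well-prepared data they obtain convergence on the lifespan of the strong solution of the target system. Another way is a hard-sphere pressure, for which the density is bounded a priori \cite{ChaOsc}.

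We prove that, for barotropic flows, neither modification is needed: sufficiently small holes are negligible at fixed Mach number for every $\gamma\in(\frac32,3)$. As in \cite{BasCha}, the data are well prepared and the convergence holds as long as the target system has a regular solution. To our knowledge, this is the first such result with $\gamma<3$.

The difficulty lies in the convective term. At distance $b=\ve^{\alpha}$ from a hole, the relevant test functions have gradient of order $1/b$. The resulting error is dominated by the viscous dissipation if the potential energy of the dense part of the fluid is much smaller than $b^{3-\gamma}$. For $\gamma>3$ this is automatic. For $\gamma\le2$ it does not even follow from the expected bound $\delta=\ve^{\alpha-3}$ on the relative energy, because $\delta\gg b\ge b^{3-\gamma}$. We must therefore show that the energy supplied by the holes cannot accumulate at high densities. The mechanism is that fluid at pressure $P$ expands at a rate of order $P$. Hence the energy above that level should be of order $\delta/P$. Three constructions turn this into an estimate for weak solutions.
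\begin{itemize}
\item We use a relative energy which keeps only the potential energy above the level $P$, and we minimize it over the large-scale part of the velocity. This functional is damped at a rate of order $P$.
\item Instead of a solenoidal corrector, we use a field that expands near each hole. The pressure terms at the holes then have a favourable sign, and the damping persists up to their boundaries.
\item At the outer wall, the pressure below the level $P$ feeds the energy above it. The strength of this coupling is determined by the essential Cosserat spectrum, and it costs only a small explicit power of $P$.
\end{itemize}

Several ideas come from earlier work. The relative energy inequality is that of Feireisl, Jin and Novotn\'y \cite{FeiJinNov}; it was applied to compressible homogenization in \cite{HofNecOsc}. Testing with an inverse divergence of a function of the density goes back to Lions \cite{Lio}. The damping of high densities underlies the estimates of Hoff \cite{Hof} and Desjardins \cite{Des} for more regular solutions, and Sun, Wang and Zhang \cite{SunWanZha} subtract from the velocity its elliptic response to the pressure in bounded domains. Expanding test fields are used in the steady theory \cite{PloSok}, and our time-dependent penalty is related to Schonbek's Fourier splitting \cite{Sch}. The Cosserat spectrum of a smooth domain was determined by Mikhlin \cite{Mik} and Crouzeix \cite{Cro}.

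\subsection{Primitive system}

The density $\vr$ and the velocity $\vu$ satisfy
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{CE}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\vS(\Grad\vu)+\vr\vf,\label{ME}
\end{align}
where $\vf$ is a given bounded force and
\[
\vS(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^{\top}\vu-\frac23(\Div\vu)\mathbb I\Big)+\eta(\Div\vu)\mathbb I,\qquad \mu>0,\quad\eta\ge0 .
\]

\subsection{Perforated domain}\label{sec:domain}

Let $\Omega\subset\mathbb R^3$ and $\mathcal O\subset\subset B(0,1)$ be bounded smooth domains, with $\mathbb R^3\setminus\overline{\mathcal O}$ connected. We pose \eqref{CE}, \eqref{ME} in $(0,T)\times\Omega_\ve$, where
\begin{equation}\label{domain}
\Omega_\ve:=\Omega\setminus\bigcup_{n=1}^{N}\big(x_n+a\overline{\mathcal O}\big),\qquad 0<a\le\ve^{\alpha},
\end{equation}
with the boundary condition $\vu|_{\partial\Omega_\ve}=0$. The number $N$, the centres $x_n$ and the size $a$ may depend on $\ve$. We only assume that the balls $D_n:=B(x_n,\ve/2)$ are disjoint and contained in $\Omega$. In particular, $N\lesssim\ve^{-3}$.

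\subsection{Constitutive relations}

The pressure $p\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{pressure}
p(0)=0,\qquad p'>0\ \text{ in }(0,\infty),\qquad \lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\qquad \frac32<\gamma<3 .
\end{equation}
This includes $p=\vr^{\gamma}$ and, with $\gamma=\frac53$, the molecular pressure of \cite{BasCha} at constant temperature. The pressure potential and its relative version are
\[
H(\vr):=\vr\int_1^{\vr}\frac{p(s)}{s^2}\,\mathrm ds,\qquad H(\vr\,|\,r):=H(\vr)-H'(r)(\vr-r)-H(r).
\]

\subsection{Well-prepared initial data}

We prescribe $\vr(0)=\vr_{0,\ve}\ge0$ and $(\vr\vu)(0)=\vr_{0,\ve}\vu_{0,\ve}$. Given the data $[r_0,\vU_0]$ of the target system and a constant $c_0$, we require
\begin{equation}\label{data}
\int_{\Omega_\ve}\Big(\frac12\vr_{0,\ve}|\vu_{0,\ve}-\vU_0|^2+H(\vr_{0,\ve}\,|\,r_0)\Big)\dx\le c_0\,\ve^{2(\alpha-3)} .
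\end{equation}
The restriction of $[r_0,\vU_0]$ to $\Omega_\ve$ is the basic example. Neither pointwise bounds nor regularity are imposed on $[\vr_{0,\ve},\vu_{0,\ve}]$.

\subsection{Target system}\label{sec:target}

The target system is \eqref{CE}, \eqref{ME} in $(0,T)\times\Omega$, with the no-slip condition on $\partial\Omega$ and data $[r_0,\vU_0]$. A solution $[r,\vU]$ is called \emph{classical} if
\[
r,\ \vU\in C^1([0,T]\times\overline\Omega),\qquad \Grad^2\vU\in C([0,T]\times\overline\Omega),\qquad r>0 .
\]
For smooth compatible data and forces, such solutions exist locally in time \cite{Tan}, and globally near a constant state \cite{MatNis}.

\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and we set
\[
b:=\ve^{\alpha},\qquad \delta:=\ve^{\alpha-3},\qquad \ell:=|\log\ve|,\qquad \nu:=\tfrac43\mu+\eta,\qquad \nu':=\nu+\tfrac12\mu .
\]
Thus $b\le\delta$ and $Nb\lesssim\delta$. For $\vv,\vz\in W^{1,2}_0(\Omega;\mathbb R^3)$, let
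\[
\cA(\vv,\vz):=\iO\vS(\Grad\vv):\Grad\vz\dx=\iO\big(\mu\Grad\vv:\Grad\vz+(\nu-\mu)\Div\vv\,\Div\vz\big)\dx .
\]
Since $\|\Div\vz\|_2\le\|\Grad\vz\|_2$, we have
\begin{equation}\label{korn}
\cA(\vz,\vz)\ge\mu\|\Grad\vz\|_2^2,\qquad \cA(\vz,\vz)\ge\nu\|\Div\vz\|_2^2 .
\end{equation}
The constants $C$, and those implicit in $\lesssim$ and $\simeq$, depend only on $\Omega,\mathcal O,p,\mu,\eta,\vf,\alpha,T,c_0,r,\vU$ and on the Lebesgue exponents involved. The letter $\omega$ denotes any non-negative quantity bounded by $C\ve^{c}$, with $c>0$ having the same dependence. It may change from line to line, and it absorbs powers of $\ell$. Throughout, $\ve$ is sufficiently small.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:main} contains the definition of weak solution and the main result, Theorem \ref{thm:main}.
\item In Section \ref{sec:prep} we fix the parameters, split the pressure into levels and construct the correctors.
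\item In Section \ref{sec:rel} we prove the error estimate under a smallness condition on the high-density energy, cf.\ Proposition \ref{prop:stab}.
\item In Section \ref{sec:damp} we prove the damping estimate at one pressure level, cf.\ Proposition \ref{prop:level}.
\item In Section \ref{sec:conv} we iterate over the levels and remove the smallness condition.
\end{itemize}

\section{Concept of solution and main result}\label{sec:main}

\subsection{Weak solution}

\begin{definition}[Finite energy weak solution]\label{def:weak}
Consider a pair $[\vr,\vu]$ such that
\begin{gather*}
0\le\vr\in C([0,T];L^1(\Omega_\ve))\cap L^\infty(0,T;L^\gamma(\Omega_\ve))\cap L^{s}((0,T)\times\Omega_\ve)\quad\text{for some }s>\gamma,\\
\vu\in L^2(0,T;W^{1,2}_0(\Omega_\ve;\mathbb R^3)),\qquad \vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega_\ve;\mathbb R^3)),
\end{gather*}
which attains the initial data. It is a \emph{weak solution} if the following conditions hold.
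\begin{itemize}
\item[(i)] \emph{Renormalized continuity equation.} For $\chi(\vr)=\vr$, and for every $\chi\in C^1[0,\infty)$ with $\chi'\in C_c[0,\infty)$,
\begin{equation}\label{RCE}
\Big[\int_{\Omega_\ve}\chi(\vr)\varphi\dx\Big]_{0}^{t'}=\int_0^{t'}\!\!\int_{\Omega_\ve}\Big(\chi(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(\chi(\vr)-\vr\chi'(\vr)\big)\varphi\Div\vu\Big)\dx\dt
\end{equation}
for all $t'\in[0,T]$ and $\varphi\in C^1([0,T]\times\overline\Omega_\ve)$.
\item[(ii)] \emph{Momentum equation.} For all $t'\in[0,T]$ and $\bphi\in C^1_c([0,T]\times\Omega_\ve;\mathbb R^3)$,
\begin{equation}\label{WME}
\Big[\int_{\Omega_\ve}\vr\vu\cdot\bphi\dx\Big]_0^{t'}=\int_0^{t'}\!\!\int_{\Omega_\ve}\Big(\vr\vu\cdot\partial_t\bphi+\big(\vr\vu\otimes\vu+p(\vr)\mathbb I-\vS(\Grad\vu)\big):\Grad\bphi+\vr\vf\cdot\bphi\Big)\dx\dt .
\end{equation}
\item[(iii)] \emph{Energy inequality.} Let $E:=\int_{\Omega_\ve}\big(\frac12\vr|\vu|^2+H(\vr)\big)\dx$, and let $E(0)$ be the energy of the data. For all $0\le\psi\in C^1_c[0,T)$,
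\begin{equation}\label{EI}
-\int_0^T\psi'E\dt+\int_0^T\psi\int_{\Omega_\ve}\big(\vS(\Grad\vu):\Grad\vu-\vr\vf\cdot\vu\big)\dx\dt\le\psi(0)E(0).
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
Such solutions exist globally in time for $\gamma>\frac32$ and all data of finite energy; see \cite{Lio,FeiNovPet,Fei} and \cite[Chapter 7]{NovStr}. We use the energy inequality in the differential form \eqref{EI} provided by that theory, and not only its integral from time zero. No uniform bound in $L^s$ is assumed.
\end{remark}

We extend $\vr$ and $\vu$ by zero to $\Omega$ and define the \emph{relative energy}
\[
\cE(t):=\iO\Big(\frac12\vr|\vu-\vU|^2+H(\vr\,|\,r)\Big)(t,\cdot)\dx .
\]

\subsection{Main result}

Define
\begin{equation}\label{threshold}
\kappa:=\frac{2\gamma-1}{\gamma-1}\,\frac{\mu^2}{8\nu\nu'},\qquad \alpha_*:=\frac{6}{\gamma-1-\kappa(3-\gamma)} .
\end{equation}
Since $\nu\ge\frac43\mu$, we have $\kappa\le\frac{9(2\gamma-1)}{176(\gamma-1)}<\frac9{44}$. Therefore the denominator of $\alpha_*$ lies between $\frac{17}{88}$ and $2$, and $3<\alpha_*<32$.

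\begin{theorem}\label{thm:main}
Let
\begin{itemize}
\item[-] $\Omega$ and $\mathcal O$ be as in Section \ref{sec:domain}, and $\vf\in L^\infty((0,T)\times\Omega;\mathbb R^3)$;
\item[-] the pressure satisfy \eqref{pressure};
\item[-] $\alpha>\alpha_*$;
\item[-] $[r,\vU]$ be a classical solution of the target system on $[0,T]$.
\end{itemize}
Then there exist $\ve_0>0$ and $C>0$ with the following property. For every $\ve<\ve_0$, every perforated domain \eqref{domain}, and every weak solution $[\vr,\vu]$ in $(0,T)\times\Omega_\ve$ whose data satisfy \eqref{data},
\begin{equation}\label{mainest}
\esssup_{t\in(0,T)}\cE(t)+\int_0^T\|\vu-\vU\|^2_{W^{1,2}(\Omega)}\dt\le C\ve^{\alpha-3}.
\end{equation}
In particular, $\vr\to r$ in $L^\infty(0,T;L^\gamma(\Omega))$ and $\vu\to\vU$ in $L^2(0,T;W^{1,2}_0(\Omega;\mathbb R^3))$ as $\ve\to0$.
\end{theorem}

For finitely many obstacles, no rate of convergence of the data is needed.

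\begin{corollary}\label{cor:single}
Let $\Omega,\mathcal O,\vf,p,[r,\vU]$ be as above, and fix distinct points $x_1,\dots,x_N\in\Omega$. Consider weak solutions in $\Omega\setminus\bigcup_n(x_n+a\overline{\mathcal O})$ for which the integral in \eqref{data} tends to zero as $a\to0$. Then the left-hand side of \eqref{mainest} tends to zero.
\end{corollary}

\begin{remark}
For $\gamma=\frac53$, the condition $\alpha>14.02$ suffices for all viscosities. Moreover, $\alpha_*$ tends to the critical exponent $3$ as $\gamma\to3$, and to $6/(\gamma-1)$ as $\eta/\mu\to\infty$. We do not claim that $\alpha_*$ is optimal. The range $3<\alpha\le\alpha_*$, the behaviour beyond the lifespan of $[r,\vU]$, and the heat-conducting case are not treated here. In contrast with Theorem \ref{thm:main}, the result of \cite{OscPok} for $\gamma>3$ needs neither a regular limit nor a rate for the data.
\end{remark}

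\begin{remark}
The rate in \eqref{mainest} is optimal. Suppose that $a=\ve^\alpha$ and that the $x_n$ are all the admissible points of $\ve\mathbb Z^3$. Let $\vv=\vu-\vU$, which equals $-\vU$ on the holes, and let $\vv_n$ be its mean over $D_n$. By the H\"older and Sobolev--Poincar\'e inequalities, the mean of $|\vv-\vv_n|^2$ over the $n$-th hole is at most $Ca^{-1}\|\Grad\vv\|^2_{L^2(D_n)}$. Multiplying by $a$ and summing over $n$, we get
\[
\delta\big(\|\vU\|_2^2-o(1)\big)\lesssim\|\Grad\vv\|_2^2+\delta\|\vv\|_2^2\lesssim\|\Grad\vv\|_2^2 .
\]
\end{remark}

\section{Preparation}\label{sec:prep}

\subsection{Choice of the parameters}

The condition $\alpha>\alpha_*$ is equivalent to $\frac{2}{1+\kappa}(\alpha-3)>\alpha(3-\gamma)$. We can therefore fix $\bk\in(\kappa,1)$ and $\sigma>0$ such that
\begin{equation}\label{sigma}
\sigma(1+\bk)<1,\qquad (\alpha-3)\big(1+\sigma(1-\bk)\big)>\alpha(3-\gamma).
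\end{equation}
For $\theta\in(0,\frac14)$, let
\begin{equation}\label{constants}
A:=\frac{2(2\gamma-1+2\theta)\,\theta}{(1+\theta)^{\bk}-1}+\theta,\qquad
\lambda:=\frac{(1-\theta)(\gamma-1-\theta)}{\nu'},\qquad
\Lambda:=\frac{\mu^2(1+2\theta)^2}{16(1-\theta)\nu(\nu')^2}.
\end{equation}
As $\theta\to0$, we have $\Lambda A/\lambda\to\kappa/\bk$. We fix $\theta$ so small that
\begin{equation}\label{gain}
\Lambda A/\lambda<1 .
\end{equation}
Next, we fix $M_0\ge2\max r$ such that $P_0:=p(M_0)\ge1$ and
\begin{equation}\label{logder}
\gamma-\theta\le\frac{\vr p'(\vr)}{p(\vr)}\le\gamma+\theta\qquad\text{for }\vr\ge M_0 .
\end{equation}
The \emph{pressure levels} and the corresponding bounds are
\[
P_k:=(1+\theta)^kP_0,\qquad J_k:=\ell^{8}\delta P_k^{\bk},\qquad k=0,\dots,k_*,
\]
where $k_*$ is the largest integer with $P_{k_*}\le\delta^{-\sigma}$. We write $P_*$ and $J_*$ for $P_{k_*}$ and $J_{k_*}$. By \eqref{sigma},
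\begin{equation}\label{small}
\delta\le\ell^{-8}J_k,\qquad J_kP_k\le\omega,\qquad J_*/P_*\le\omega\,b^{3-\gamma}.
\end{equation}

\subsection{Basic bounds}

By \eqref{EI}, there is a set $\cI\subset[0,T]$ of full measure, containing $0$, on which the function
\[
t\mapsto E(t)+\int_0^t\Big(\cA(\vu,\vu)-\iO\vr\vf\cdot\vu\dx\Big)\,\mathrm dt'
\]
is non-increasing. We choose $\cI$ so that $(\vr\vu)(t)=\vr(t)\vu(t)$ on it, with $\vu(0):=\vu_{0,\ve}$. An inequality $\ddt F\le h$ will mean that $F(t'')-F(t')\le\int_{t'}^{t''}h\dt$ for all $t'<t''$ in $\cI$. Such inequalities can be multiplied by positive $C^1$ weights according to the product rule.

Gronwall's lemma gives $\cE\lesssim1$ on $\cI$. The holes have total volume $O(\delta b^2)$, so \eqref{data} gives
\begin{equation}\label{E0}
\cE(0)\lesssim\delta^2 .
\end{equation}
We have $H(\vr\,|\,r)\gtrsim|\vr-r|^2$ for $\vr\le M_0$, and $H(\vr\,|\,r)\gtrsim\vr^\gamma\simeq p(\vr)$ for $\vr\ge M_0$. Consequently,
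\begin{equation}\label{coer}
\begin{gathered}
\int_{\{\vr\ge M_0\}}\vr^\gamma\dx+\iO|p(\vr)-p(r)-p'(r)(\vr-r)|\dx\lesssim\cE,\\
\|\vr-r\|_{6/5}+\|\vr(\vu-\vU)\|_{6/5}+\|\min\{p(\vr),P_0\}-p(r)\|_2\lesssim\cE^{1/2}.
\end{gathered}
\end{equation}
For the momentum we used $\|\vr\vv\|_{6/5}\le\|\vr\|_{3/2}^{1/2}\|\sqrt\vr\,\vv\|_2$. Splitting at $\vr=M_0$, we also get
\begin{equation}\label{bddfield}
\iO\vr|\vv|^j\dx\lesssim\|\vv\|_j^j+\cE\|\vv\|_\infty^j,\qquad j=1,2 .
\end{equation}

\subsection{Splitting of the pressure}

For $P\ge P_0$, we write $p=\min\{p,P_0\}+\beta_P+\pi_P$, where
\[
\beta_P:=\min\{p,P\}-\min\{p,P_0\},\qquad \pi_P:=(p-P)_+ .
\]
The potential of $\pi_P$ and the \emph{energy above the level $P$} are
\[
H_P(\vr):=\vr\int_0^\vr\frac{\pi_P(s)}{s^2}\,\mathrm ds,\qquad e_P(t):=\iO H_P(\vr(t))\dx .
\]
Both are non-increasing in $P$.

By linearity and dominated convergence, \eqref{RCE} also holds for $\chi=\beta_P$, with right derivatives at the two corners. It holds as well for $\chi=H-H_P$. This function is affine for large $\vr$ and satisfies $\vr\chi'-\chi=\min\{p,P\}$; near $\vr=0$ one approximates it by its chords. In particular,
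\begin{equation}\label{lowpot}
\ddt\iO(H-H_P)(\vr)\dx=-\iO\min\{p(\vr),P\}\Div\vu\dx .
\end{equation}

\begin{lemma}\label{lem:levels}
For $P\ge P_0$, the following inequalities hold pointwise in $\vr$:
\begin{gather}
(\gamma-1-\theta)H_P\le\pi_P,\qquad p\,\ind_{\{p\ge2P\}}\lesssim H_P,\label{lev1}\\
\beta_P^2\le2(2\gamma-1+2\theta)\int_{P_0}^PH_{P'}\,\mathrm dP'+Cp\,\ind_{\{p>P_0\}}.\label{lev2}
\end{gather}
In particular, $e_P+\|\beta_P(\vr)\|_1\lesssim\cE$.
\end{lemma}

\begin{proof}
By \eqref{logder}, for $M_0\le s\le\vr$,
\begin{equation}\label{powers}
p(\vr)(s/\vr)^{\gamma+\theta}\le p(s)\le p(\vr)(s/\vr)^{\gamma-\theta}.
\end{equation}
Hence $\pi_P(s)\le\pi_P(\vr)(s/\vr)^{\gamma-\theta}$ for all $s\le\vr$, and integration gives the first inequality in \eqref{lev1}. If $p(\vr)\ge2P$, then $\pi_P(s)\ge\frac14p(\vr)$ whenever $\frac34\le(s/\vr)^{\gamma+\theta}\le1$. This gives the second inequality.

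The left-hand side of \eqref{lev2} vanishes for $p\le P_0$ and is constant for $p\ge P$, while the right-hand side is non-decreasing. We may thus assume $P_0<p(\vr)\le P$. For $0<s\le\vr$, put $y=p(\vr)(s/\vr)^{\gamma+\theta}$. Then
\[
2\int_{P_0}^P\pi_{P'}(s)\,\mathrm dP'=(p(s)-P_0)_+^2\ge y^2-2P_0y .
\]
Indeed, \eqref{powers} gives $y\le p(s)$ if $s\ge M_0$, and $y\le P_0$ if $s<M_0$. Multiplying by $\vr s^{-2}$ and integrating over $(0,\vr)$, we obtain
\[
2\int_{P_0}^PH_{P'}(\vr)\,\mathrm dP'\ge\frac{p(\vr)^2}{2\gamma-1+2\theta}-\frac{2P_0\,p(\vr)}{\gamma-1+\theta}.
\]
Since $\beta_P\le p$, this proves \eqref{lev2}. The last claim follows from \eqref{lev1} and \eqref{coer}.
\end{proof}

\subsection{Correctors}

Let $\mathcal N:=\bigcup_nB(x_n,2b)$. We fix a smooth function $g$ with $0\le g\le1$ and $|\Grad g|\le2/b$, such that $g=0$ on each $B(x_n,b)$ and $g=1$ outside $\mathcal N$. Note that $|\mathcal N|\lesssim\delta b^2$.

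\begin{lemma}\label{lem:Y}
There is a field $\vY$, which belongs to $W^{1,q}_0(\Omega_\ve;\mathbb R^3)$ for all $q<\infty$ and vanishes outside $\bigcup_nD_n$, such that
\begin{gather}
\Div\vY\ge\frac{2\max|\vU|+3}{b}\ \text{ in }\mathcal N\cap\Omega_\ve,\qquad \Div\vY\ge-Cb\delta\ \text{ in }\Omega\setminus\mathcal N,\label{divY}\\
\|\vY\|_\infty\lesssim1,\qquad\|\vY\|_2^2\lesssim\delta b^2 .\label{normY}
\end{gather}
Moreover, the function $G:=|\Grad\vY|+b^{-1}\ind_{\mathcal N}$ satisfies
\begin{equation}\label{normG}
\|G\|_{L^q(D_n)}\lesssim b^{\frac3q-1}\quad(1<q<\infty),\qquad \|G\|_2^2\lesssim\delta .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth field equal to $x/3$ near $\partial B(0,2)$ and to zero on $B(0,1)$. Correct it by means of Bogovski\u\i's operator on $B(0,2)\setminus\overline{\mathcal O}$; see \cite[Section III.3]{Gal}. This yields a field $\bxi_0\in\bigcap_{q<\infty}W^{1,q}(B(0,2))$ that vanishes on $\overline{\mathcal O}$, equals $x/3$ on $\partial B(0,2)$, and has constant divergence $|B(0,2)|/|B(0,2)\setminus\mathcal O|\ge1$ outside $\overline{\mathcal O}$. Set
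\[
\bxi(x):=\begin{cases}
a\,\bxi_0(x/a),&|x|\le2a,\\[2pt]
x/3,&2a\le|x|\le2b,\\[2pt]
\dfrac x3\,\dfrac{(\ve/2)^3|x|^{-3}-1}{(\ve/(4b))^3-1},&2b\le|x|\le\ve/2,
\end{cases}
\]
and $\bxi:=0$ elsewhere. This field is continuous. In the outer annulus,
\[
\Div\bxi\ge-Cb^3\ve^{-3},\qquad|\bxi|\lesssim b^3|x|^{-2},\qquad|\Grad\bxi|\lesssim b^3|x|^{-3}.
\]
All the claims follow for $\vY:=(2\max|\vU|+3)\,b^{-1}\sum_n\bxi(\cdot-x_n)$.
\end{proof}

\begin{lemma}\label{lem:hardy}
Let $\frac32<s<\infty$, $h\in L^s(\Omega)$, and $R_h:=b^{1-\frac3s}\|h\|_s$. For all $\vz\in W^{1,2}_0(\Omega;\mathbb R^3)$,
\[
\iO|h|G|\vz|^2\dx\lesssim R_h\|\Grad\vz\|_2^2,\qquad \iO|h|G|\vz|\dx\lesssim R_h\,\delta^{1/2}\|\Grad\vz\|_2 .
\]
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{normG} give $\|hG\|_{L^m(D_n)}\lesssim R_hb^{\frac3m-2}$ for $m=1,\frac65,\frac32$. Let $\vz_n$ be the mean of $\vz$ over $D_n$, so that $\|\vz-\vz_n\|_{L^6(D_n)}\lesssim\|\Grad\vz\|_{L^2(D_n)}$. Then
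\begin{align*}
\int_{D_n}|h|G|\vz|^2\dx&\lesssim R_h\big(\|\Grad\vz\|_{L^2(D_n)}^2+b|\vz_n|^2\big),\\
\int_{D_n}|h|G|\vz|\dx&\lesssim R_h\big(b^{1/2}\|\Grad\vz\|_{L^2(D_n)}+b|\vz_n|\big).
\end{align*}
We sum over $n$ and use $Nb\lesssim\delta$ and $b\sum_n|\vz_n|^2\lesssim\delta\|\vz\|_2^2$.
\end{proof}

\subsection{The Stokes problem and the Cosserat spectrum}

For $h\in L^q(\Omega)$, let $h^\circ$ denote $h$ minus its mean. Let $\mathcal B[h]$ be the velocity in the following Stokes problem on the domain \emph{without holes}:
\[
-\Delta_x\mathcal B[h]+\Grad\Pi=0,\qquad\Div\mathcal B[h]=h^\circ,\qquad\mathcal B[h]|_{\partial\Omega}=0 .
\]
Let $\Pi_{\bphi}$ be the zero-mean pressure in the Stokes problem with force $\bphi$, zero divergence and zero boundary values. The $L^q$ theory \cite[Section IV.6]{Gal} gives, for $1<q<\infty$,
\begin{equation}\label{stokes}
\|\Grad\mathcal B[h]\|_q\lesssim\|h\|_q,\qquad\|\Pi_{\bphi}\|_{W^{1,q}(\Omega)}\lesssim\|\bphi\|_q .
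\end{equation}
Testing each of the two problems with the velocity of the other yields
\begin{equation}\label{dual}
\iO\mathcal B[h]\cdot\bphi\dx=-\iO h\,\Pi_{\bphi}\dx .
\end{equation}

Let $\mathcal S:=\Div\Delta_x^{-1}\Grad$, where $\Delta_x$ is the Dirichlet Laplacian, act on the functions in $L^2(\Omega)$ with zero mean. We use the following theorem of Mikhlin \cite{Mik} and Crouzeix \cite{Cro}; see also \cite[Section 1]{CosCroDauLaf}. \emph{On a bounded smooth domain, $\mathcal S$ is bounded, self-adjoint and invertible, and its essential spectrum is $\{\frac12,1\}$.}

\begin{lemma}\label{lem:cosserat}
For $h\in L^2(\Omega)$ and $\vz\in W^{1,2}_0(\Omega;\mathbb R^3)$,
\[
\Big|\iO h\Div\vz\dx-\frac1{\nu'}\cA(\mathcal B[h],\vz)\Big|\le(1-\theta)\cA(\vz,\vz)+\Lambda\|h\|_2^2+C\|h\|_1\|\Grad\vz\|_2 .
\]
\end{lemma}

\begin{proof}
The pressure associated with $\mathcal B[h]$ is $\mathcal S^{-1}h^\circ$. Therefore
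\[
\cA(\mathcal B[h],\vz)=\iO\big(\mu\mathcal S^{-1}h^\circ+(\nu-\mu)h^\circ\big)\Div\vz\dx ,
\]
and the expression to be estimated equals
\[
\frac\mu{\nu'}\iO\Big(\frac32h^\circ-\mathcal S^{-1}h^\circ\Big)\Div\vz\dx .
\]
The essential spectrum of $\frac32-\mathcal S^{-1}$ is $\{-\frac12,\frac12\}$. Hence its spectral subspace for $\{|s|>\frac12+\frac\theta2\}$ has finite dimension. Approximating an orthonormal basis of this subspace by bounded functions, we obtain
\[
\Big\|\frac32h^\circ-\mathcal S^{-1}h^\circ\Big\|_2\le\Big(\frac12+\theta\Big)\|h\|_2+C\|h\|_1 .
\]
The claim follows from Young's inequality, the second bound in \eqref{korn}, and the definition of $\Lambda$.
\end{proof}

\section{Relative energy on the homogenized domain}\label{sec:rel}

In this section and the next, $t_1\in(0,T]$ is a time such that
\begin{equation}\label{H}
e_{P_*}(t)\le2J_*/P_*\qquad\text{for all }t\in\cI\cap[0,t_1).
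\end{equation}
No constant will depend on $t_1$.

We apply Lemma \ref{lem:hardy} to two parts of the density. For $\vr\ind_{\{p<2P_*\}}\lesssim P_*^{1/\gamma}\le b^{-2/3}$ we take $s=12$, and we get $R_h\lesssim b^{1/12}$. For $\vr\ind_{\{p\ge2P_*\}}$ we take $s=\gamma$, and we get $R_h\le\omega$ from \eqref{lev1}, \eqref{H} and \eqref{small}. Hence, on $\cI\cap[0,t_1)$,
\begin{equation}\label{reynolds}
\iO\vr G|\vz|^2\dx\le\omega\|\Grad\vz\|_2^2,\qquad\iO\vr G|\vz|\dx\le\omega\,\delta^{1/2}\|\Grad\vz\|_2 .
\end{equation}
This is the only use of \eqref{H}.

\subsection{Relative energy inequality}

We call $\vw$ \emph{admissible} if $\vw\in L^\infty(0,T;W_0^{1,q}(\Omega_\ve;\mathbb R^3))$ for all $q<\infty$ and $\partial_t\vw\in L^1(0,T;L^6(\Omega_\ve;\mathbb R^3))$. The same term is used on subintervals of $[0,T]$.

For fixed $\ve$, both $p(\vr)$ and $\vr\vu\otimes\vu$ lie in $L^s((0,T)\times\Omega_\ve)$ for some $s>1$, and $\vr\vu\in L^\infty(0,T;L^{6/5})$. By density, we may therefore test \eqref{WME} with an admissible $\vw$, and the continuity equation with $\frac12|\vw|^2$. Combining the two identities with \eqref{EI} as in \cite{FeiJinNov}, we obtain, for $\vz=\vu-\vw$,
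\begin{equation}\label{REI0}
\ddt\iO\Big(\frac12\vr|\vz|^2+H(\vr)\Big)\dx+\cA(\vu,\vz)\le\iO\vr(\vf-\partial_t\vw-\vu\cdot\Grad\vw)\cdot\vz\dx-\iO p(\vr)\Div\vw\dx .
\end{equation}

\begin{lemma}\label{lem:REI}
Assume \eqref{H} and let $t_2<t_1$. Let $\bPsi\in L^\infty(0,t_2;W^{1,q}_0(\Omega;\mathbb R^3))$ for all $q<\infty$, with $\partial_t\bPsi\in L^1(0,t_2;L^6)$, $\|\bPsi\|_\infty\le1$ and $\|\Grad\bPsi\|_3\le1$. Set
\[
\vw:=g(\vU+\bPsi)+\vY,\qquad\vz:=\vu-\vw .
\]
Then, on $[0,t_2]$,
\begin{equation}\label{wclose}
\|\Grad(\vw-\vU-\bPsi)\|_2^2\lesssim\delta
\end{equation}
and
\begin{equation}\label{REI}
\begin{aligned}
\ddt\iO\Big(\frac12\vr|\vz|^2+H(\vr)\Big)\dx+\cA(\vz,\vz)\le{}&-\iO\big(p(\vr)\Div\vw+p(r)\Div\vz\big)\dx-\cA(\bPsi,\vz)\\
&-\iO\vr g(\partial_t\bPsi+\vu\cdot\Grad\bPsi)\cdot\vz\dx+R,
\end{aligned}
\end{equation}
where
\begin{equation}\label{R}
|R|\le\omega\|\Grad\vz\|_2^2+C(\cE+\delta)^{1/2}\|\Grad\vz\|_2 .
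\end{equation}
\end{lemma}

\begin{proof}
The field $\vw$ is admissible and $\|\vw\|_\infty\lesssim1$. The bound \eqref{wclose} follows from
\[
\|\Grad(\vw-\vU-\bPsi)\|_2\lesssim\|G\|_2+\|1-g\|_6\|\Grad(\vU+\bPsi)\|_3\lesssim\delta^{1/2}+(\delta b^2)^{1/6}\lesssim\delta^{1/2}.
\]
Let $\dot\vU:=\partial_t\vU+\vU\cdot\Grad\vU$. The target system gives
\[
-\cA(\vU,\vz)=\iO\big(r(\dot\vU-\vf)\cdot\vz-p(r)\Div\vz\big)\dx .
\]
Inserting this in \eqref{REI0}, we obtain \eqref{REI} with
\begin{align*}
R={}&\iO\Big((\vr-r)(\vf-\dot\vU)+\vr(1-g)\dot\vU-\vr g\,(\vu-\vU)\cdot\Grad\vU\Big)\cdot\vz\dx-\cA(\vw-\vU-\bPsi,\vz)\\
&-\iO\vr\Big((\vu\cdot\Grad g)(\vU+\bPsi)+\vu\cdot\Grad\vY\Big)\cdot\vz\dx .
\end{align*}
The first line is at most $C(\cE+\delta)^{1/2}\|\Grad\vz\|_2$ in absolute value, by \eqref{coer}, \eqref{wclose} and the embedding $W^{1,2}_0\subset L^6$. In the second line, $|\vu|\le|\vz|+C$. The integrand is thus bounded by $C\vr G(|\vz|^2+|\vz|)$, and \eqref{reynolds} applies.
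\end{proof}

\subsection{Conditional error estimate}

\begin{proposition}\label{prop:stab}
Under hypothesis \eqref{H},
\begin{equation}\label{stab}
\sup_{\cI\cap[0,t_1)}\cE+\int_0^{t_1}\|\Grad(\vu-\vU)\|_2^2\dt\lesssim\delta .
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:REI} with $\bPsi=0$. Let
\[
\widetilde\cE:=\iO\Big(\frac12\vr|\vz|^2+H(\vr\,|\,r)\Big)\dx .
\]
We have $\|\vw-\vU\|_2^2\lesssim\delta b^2$ and $\|\vw-\vU\|_\infty\lesssim1$. Splitting at $\vr=M_0$, we get $\widetilde\cE+\delta\simeq\cE+\delta$. The continuity equations for $\vr$ and $r$ give
\[
\ddt\iO\big(p(r)-H'(r)\vr\big)\dx=\iO\big(p(r)+p'(r)(\vr-r)\big)\Div\vU\dx-\iO\frac\vr r(\vu-\vU)\cdot\Grad p(r)\dx .
\]
Adding this identity to \eqref{REI}, we find
\begin{align*}
\ddt\widetilde\cE+\cA(\vz,\vz)\le{}&-\iO\big(p(\vr)-p(r)-p'(r)(\vr-r)\big)\Div\vU\dx+\iO\Big(1-\frac\vr r\Big)\vz\cdot\Grad p(r)\dx\\
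&-\iO\frac\vr r(\vw-\vU)\cdot\Grad p(r)\dx-\iO p(\vr)\Div(\vw-\vU)\dx+R .
\end{align*}
By \eqref{coer} and \eqref{bddfield}, the first three terms are at most $C(\cE+\delta)+C\cE^{1/2}\|\Grad\vz\|_2$. For the fourth term, we write
\[
\Div(\vw-\vU)=(g-1)\Div\vU+\Grad g\cdot\vU+\Div\vY .
\]
By \eqref{divY}, this function is non-negative in $\mathcal N\cap\Omega_\ve$ and at least $-Cb\delta$ outside $\mathcal N$. The pressure is non-negative, vanishes on the holes, and is bounded in $L^1(\Omega)$. The fourth term is therefore at most $C\delta$. Using \eqref{R}, we arrive at
\[
\ddt\widetilde\cE+\frac12\cA(\vz,\vz)\le C(\widetilde\cE+\delta).
\]
Gronwall's lemma, \eqref{E0} and \eqref{wclose} give \eqref{stab}.
\end{proof}

\section{Damping of the high-density energy}\label{sec:damp}

In this section we fix $k\le k_*$ with $P_k\ge\ell^7$. We write $P=P_k$, $J=J_k$, $\beta=\beta_P(\vr)$ and $\pi=\pi_P(\vr)$. All estimates are uniform in $k$.

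\subsection{The modulated energy}

The velocity induced by the truncated pressure is represented by
\[
\vV:=\frac1{\nu'}\mathcal B[\beta].
\]
Let $\widetilde\beta:=(\beta_P-\vr\beta_P')(\vr)$. By \eqref{logder},
\[
\beta+|\widetilde\beta|\lesssim\widehat\beta:=\beta+\ind_{\{\vr\ge M_0\}} .
\]
By \eqref{dual} and \eqref{RCE}, we have $\partial_t\vV=\mathcal T[\vu]$, where the linear operator $\mathcal T$ is defined by
\[
\iO\mathcal T[\vv]\cdot\bphi\dx=-\frac1{\nu'}\iO\big(\beta\,\vv\cdot\Grad\Pi_{\bphi}+\widetilde\beta\,\Pi_{\bphi}\Div\vv\big)\dx .
\]
By duality, \eqref{stokes} and the Sobolev inequality give, for $\vv\in W^{1,2}_0(\Omega;\mathbb R^3)$,
\begin{equation}\label{T}
\begin{aligned}
\|\mathcal T[\vv]\|_s&\lesssim\|\widehat\beta\|_q\|\Grad\vv\|_2&&\text{if }3\le q\le\infty,\quad \tfrac1s=\tfrac1q+\tfrac16,\\
\|\mathcal T[\vU]\|_s&\lesssim\|\widehat\beta\|_s&&\text{if }1<s<\infty .
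\end{aligned}
\end{equation}
In particular, $\partial_t\vV\in L^2(0,T;L^6)$, and $g\vV$ is admissible.

Let $X$ be the span of the Dirichlet eigenfunctions of $-\Div\vS(\Grad\,\cdot)$ in $\Omega$ with eigenvalues at most $P^2$. Let $\mathcal Q$ be the $L^2$-orthogonal projection onto $X$. It is also orthogonal with respect to $\cA$, so
\begin{equation}\label{Q}
P\|\vz-\mathcal Q\vz\|_2+\|\vz-\mathcal Q\vz\|_6\lesssim\|\Grad\vz\|_2\qquad\text{for }\vz\in W^{1,2}_0(\Omega;\mathbb R^3).
\end{equation}
Elliptic regularity and Agmon's inequality give
\begin{equation}\label{bernstein}
\|\Grad\vW\|_\infty\lesssim\|\vW\|_{W^{2,2}}^{1/2}\|\vW\|_{W^{3,2}}^{1/2}\lesssim P^{3/2}\|\Grad\vW\|_2\qquad\text{for }\vW\in X .
\end{equation}

For $t\in\cI$ and $\tau>0$, we define the \emph{modulated energy}
\begin{equation}\label{F}
F_P(t,\tau):=\min_{\vW\in X}\Big\{\frac12\iO\vr\,\big|\vu-g(\vU+\vV+\vW)-\vY\big|^2\dx+\frac\tau2\cA(\vW,\vW)\Big\}+e_P(t).
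\end{equation}
The minimizer $\vW(t,\tau)$ solves
\begin{equation}\label{EL}
\tau\cA(\vW,\bphi)=\iO\big(\vr\vu-\vr g(\vU+\vV+\vW)-\vr\vY\big)\cdot g\bphi\dx\qquad\text{for all }\bphi\in X .
\end{equation}
This is a finite-dimensional linear system with a positive definite matrix, and it makes sense for every $t\in[0,T]$. By \eqref{RCE} and \eqref{WME}, its coefficients are absolutely continuous in $t$. Hence $t\mapsto\vW(t,\tau(t))$ is absolutely continuous for every positive $C^1$ function $\tau(t)$.

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(i)] For fixed $\tau$, the function $F_P(\cdot,\tau)$ is the sum of a non-increasing function on $\cI$ and a continuous function on $[0,T]$.
\item[(ii)] If $t\in\cI$, $\cE(t)\lesssim\delta$ and $\|\vV(t)\|_\infty\le1$, then $F_P(t,\tau)\lesssim\cE(t)+\delta^2$ for all $\tau>0$.
\item[(iii)] $F_P(0,\tau)\lesssim\delta^2$ for all $\tau>0$.
\end{itemize}
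\end{lemma}

\begin{proof}
(i) Expanding the square in \eqref{F} and using \eqref{lowpot}, we see that $F_P(\cdot,\tau)-E$ is continuous. The energy $E$ has the stated property.

(ii) We take $\vW=0$ in \eqref{F} and use \eqref{bddfield}, \eqref{normY} and Lemma \ref{lem:levels}. This gives $F_P\lesssim\cE+\delta b^2+\|\vV\|_2^2$. Since $\beta\le P$ and $P\delta\le1$,
\[
\|\vV\|_2^2\lesssim\|\beta\|_{6/5}^2\lesssim(P^{1/5}\cE)^{5/3}=\cE\,(P\cE^2)^{1/3}\lesssim\cE .
\]

(iii) We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\vv\|_\infty\lesssim\|\Grad\vv\|_2^{1/2}\|\Grad\vv\|_6^{1/2}\qquad\text{for }\vv\in W^{1,6}_0(\Omega;\mathbb R^3).
\end{equation}
Together with \eqref{stokes} and \eqref{E0}, it gives $\|\vV(0)\|_\infty\lesssim(P^2\cE(0))^{1/3}\le\omega$. Thus (ii) applies at $t=0$.
\end{proof}

\subsection{The estimate at one level}

\begin{proposition}\label{prop:level}
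Assume \eqref{H}, and suppose that
\begin{equation}\label{indhyp}
\|\beta\|_2^2\le AJ,\qquad Pe_P\le2J\qquad\text{on }\cI\cap[0,t_1).
\end{equation}
Let $\tau_P:=\ell^{-2}P^{-1}$. Then
\[
F_P(t,\tau_P)\le J/P\qquad\text{for all }t\in\cI\cap[0,t_1).
\]
\end{proposition}

\begin{proof}
For $t=0$, the claim follows from Lemma \ref{lem:F}(iii). Fix $t_*\in\cI\cap(0,t_1)$, and define $\tau$ on $[0,t_*]$ by
\begin{equation}\label{tau}
\dot\tau=-\min\{1,\lambda P\tau\},\qquad\tau(t_*)=\tau_P .
\end{equation}
Then $\tau_P\le\tau\le\tau_P+T$ and
\begin{equation}\label{inttau}
\int_0^{t_*}\frac{\dt}{\tau}\le\int_{\tau_P}^{\tau_P+T}\Big(\frac1s+\frac1{\lambda Ps^2}\Big)\,\mathrm ds\le C\ell+\frac{\ell^2}\lambda .
\end{equation}
We set
\[
\vW:=\vW(t,\tau(t)),\qquad\bPsi:=\vV+\vW,\qquad\vw:=g(\vU+\bPsi)+\vY,\qquad\vz:=\vu-\vw,
\]
and
\[
K:=\frac12\iO\vr|\vz|^2\dx,\qquad F:=F_P(t,\tau(t))=K+\frac\tau2\cA(\vW,\vW)+e_P .
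\]
Let $J':=\ell^3J$. By \eqref{small}, $J'P\le\omega$. By Lemma \ref{lem:F}(iii),
\begin{equation}\label{F0}
F(0)/\tau(0)\lesssim\ell^2P\delta^2\le\delta ,
\end{equation}
so that $\|\Grad\vW(0)\|_2^2\lesssim\delta$. By continuity, there is a maximal $t_2\in(0,t_*]$ such that
\begin{equation}\label{Wboot}
\|\Grad\vW\|_2^2\le J'\qquad\text{on }[0,t_2].
\end{equation}
We work on this interval. By Proposition \ref{prop:stab}, $\cE\lesssim\delta$ there.

\smallskip
\textit{Bounds for the test field and the density.}
By \eqref{bernstein},
\begin{equation}\label{WLip}
\|\Grad\vW\|_\infty\lesssim P(J'P)^{1/2}\le\omega P .
\end{equation}
We also have $\widehat\beta\lesssim P$ and $\|\widehat\beta\|_2^2\lesssim J$. Interpolation, \eqref{stokes} and \eqref{GN} yield
\begin{equation}\label{Psi}
\|\widehat\beta\|_q+\|\Grad\bPsi\|_q\lesssim(J')^{\frac1q}P^{1-\frac2q}\quad(2\le q<\infty),\qquad\|\vV\|_\infty+\|\vW\|_\infty\lesssim(J'P)^{1/3}\le\omega .
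\end{equation}
In particular, $\|\Grad\bPsi\|_3\le\omega$, and Lemma \ref{lem:REI} applies. Lemma \ref{lem:F}(ii) gives $K\lesssim\delta$.

We split $\vr=\vr_1+\vr_2+\vr_3$ according to the sets $\{p\le P_0\}$, $\{P_0<p<2P\}$ and $\{p\ge2P\}$. Since $\frac32<\gamma<3$, the bounds \eqref{coer}, \eqref{lev1} and \eqref{indhyp} give
\begin{equation}\label{rho}
\begin{gathered}
\vr_1\le M_0,\qquad\vr_2\lesssim P^{2/3},\qquad\|\vr_2\|_3^3\lesssim P^{\frac3\gamma-1}\delta\le\omega,\\
\|\vr_3\|_\gamma\lesssim(J/P)^{1/\gamma},\qquad\|\vr_3\|_{3/2}\lesssim(J/P)^{2/3}\le\omega/P .
\end{gathered}
\end{equation}

\smallskip
\textit{The differential inequality.}
We subtract \eqref{lowpot} from \eqref{REI}. The pressure terms combine into
\[
\iO\big(\min\{p(\vr),P_0\}-p(r)+\beta\big)\Div\vz\dx-\iO\pi\Div\vw\dx .
\]
Since $\partial_t\vW\in X$, equation \eqref{EL} gives
\[
\iO\vr g\,\partial_t\vW\cdot\vz\dx=\tau\cA(\vW,\partial_t\vW)=\ddt\Big(\frac\tau2\cA(\vW,\vW)\Big)-\frac{\dot\tau}2\cA(\vW,\vW).
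\]
Consequently,
\begin{equation}\label{dF}
\ddt F+\cA(\vz,\vz)\le\frac{\dot\tau}2\cA(\vW,\vW)+\sum_{j=1}^5I_j,
\end{equation}
where
\begin{align*}
I_1&:=R+\iO\big(\min\{p(\vr),P_0\}-p(r)\big)\Div\vz\dx,& I_2&:=\iO\beta\Div\vz\dx-\cA(\vV,\vz),\\
I_3&:=-\iO\pi\Div\vw\dx,& I_4&:=-\cA(\vW,\vz),\\
I_5&:=-\iO\vr g\big(\mathcal T[\vu]+\vu\cdot\Grad\bPsi\big)\cdot\vz\dx .
\end{align*}

\smallskip
\textit{The source terms.}
By \eqref{R}, \eqref{coer}, Lemma \ref{lem:cosserat}, \eqref{indhyp} and $\|\beta\|_1\lesssim\delta$,
\begin{equation}\label{I12}
I_1+I_2\le(1-\theta)\cA(\vz,\vz)+\Lambda AJ+\omega\|\Grad\vz\|_2^2+C\delta^{1/2}\|\Grad\vz\|_2 .
\end{equation}

\smallskip
\textit{Damping of the potential energy.}
The set $\{\pi>0\}$ is contained in $\Omega_\ve$, and $\beta=P-P_0$ on it. By \eqref{WLip} and $P\ge\ell^7$, we have on this set
\[
\Div(\vU+\bPsi)\ge\frac{P-P_0-C\delta}{\nu'}-C-\omega P\ge\Big(1-\frac\theta2\Big)\frac P{\nu'} .
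\]
Now
\[
\Div\vw=g\Div(\vU+\bPsi)+\Grad g\cdot(\vU+\bPsi)+\Div\vY .
\]
On $\{\pi>0\}\cap\mathcal N$, the first term is non-negative. By \eqref{divY} and $|\bPsi|\le1$, the sum of the other two is at least $1/b$, which exceeds $P/\nu'$. Outside $\mathcal N$, we have $g=1$ and $\Div\vY\ge-Cb\delta$. Thus $\Div\vw\ge(1-\theta)P/\nu'$ on the whole set $\{\pi>0\}$. By \eqref{lev1},
\begin{equation}\label{I3}
I_3\le-\lambda Pe_P .
\end{equation}

\smallskip
\textit{Damping of the kinetic energy.}
Equation \eqref{EL} with $\bphi=\mathcal Q\vz$ gives
\[
\cA(\vW,\vz)=\frac1\tau\iO\vr\vz\cdot g\mathcal Q\vz\dx\ge\frac K\tau-\frac1{2\tau}\iO\vr|\vz-g\mathcal Q\vz|^2\dx .
\]
We have $\vz-g\mathcal Q\vz=g(\vz-\mathcal Q\vz)+(1-g)\vz$ and $(1-g)^2\le bG$. By \eqref{Q}, \eqref{rho} and \eqref{reynolds},
\[
\iO\vr|\vz-g\mathcal Q\vz|^2\dx\lesssim\Big(P^{-4/3}+\frac\omega P+b\Big)\|\Grad\vz\|_2^2 .
\]
Since $1/\tau\le\ell^2P$, $P\ge\ell^7$ and $Pb\le\omega$, we conclude that
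\begin{equation}\label{I4}
I_4\le-\frac K\tau+C\ell^{-1/3}\|\Grad\vz\|_2^2 .
\end{equation}

\smallskip
\textit{The convective terms.}
Let $\vv:=\vu-\vU$. By \eqref{wclose} and \eqref{Psi}, $\|\Grad\vv\|_2\le\|\Grad\vz\|_2+C(J')^{1/2}$. We write $\mathcal T[\vu]+\vu\cdot\Grad\bPsi=\vD_1+\vD_2$, where
\[
\vD_1:=\mathcal T[\vv]+\vv\cdot\Grad\bPsi,\qquad\vD_2:=\mathcal T[\vU]+\vU\cdot\Grad\bPsi .
\]
Define $q_0\in(3,\infty)$ and $s_0\in(2,6)$ by $\frac1{q_0}=\frac23-\frac1\gamma$ and $\frac1{s_0}=\frac56-\frac1\gamma$. By \eqref{T} and \eqref{Psi},
\begin{align*}
\|\vD_1\|_2&\lesssim(J'P)^{1/3}\|\Grad\vv\|_2,&\|\vD_1\|_{s_0}&\lesssim(J')^{\frac1{q_0}}P^{1-\frac2{q_0}}\|\Grad\vv\|_2,\\
\|\vD_2\|_2&\lesssim(J')^{1/2},&\|\vD_2\|_{s_0}&\lesssim(J')^{\frac1{s_0}}P^{1-\frac2{s_0}} .
\end{align*}
Using \eqref{rho} and $\frac1\gamma<\frac23$, we get
\begin{align*}
\|\vr\vD_1\|_{6/5}&\le\|\vr_1+\vr_2\|_3\|\vD_1\|_2+\|\vr_3\|_\gamma\|\vD_1\|_{s_0}\\
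&\lesssim\Big((J'P)^{\frac13}+(J')^{\frac23}P^{\frac1\gamma-\frac13}\Big)\|\Grad\vv\|_2\le\omega\|\Grad\vv\|_2,\\
\|(\vr_2+\vr_3)\vD_2\|_{6/5}&\le\|\vr_2\|_3\|\vD_2\|_2+\|\vr_3\|_\gamma\|\vD_2\|_{s_0}\\
&\lesssim\omega(J')^{\frac12}+(J')^{\frac56}P^{\frac1\gamma-\frac23}\le\omega(J')^{\frac12}.
\end{align*}
For the remaining part, we use $K\lesssim\delta\le\ell^{-8}J$:
\[
\iO\vr_1|\vD_2||\vz|\dx\lesssim K^{1/2}\|\vD_2\|_2\lesssim(\delta J')^{1/2}\le\ell^{-5/2}J .
\]
Altogether,
\begin{equation}\label{I5}
|I_5|\le\omega\|\Grad\vz\|_2^2+C\ell^{-5/2}J .
\end{equation}

\smallskip
\textit{Conclusion.}
We insert \eqref{I12}, \eqref{I3}, \eqref{I4} and \eqref{I5} in \eqref{dF}. After Young's inequality, the remaining terms containing $\Grad\vz$ are absorbed by $\theta\cA(\vz,\vz)$. With $\Sigma:=\Lambda AJ+C\ell^{-1}J$, we obtain
\[
\ddt F\le\Sigma-\frac K\tau-\lambda Pe_P+\frac{\dot\tau}{2}\cA(\vW,\vW)\le\Sigma+\frac{\dot\tau}\tau F .
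\]
The last step holds because \eqref{tau} gives $-\dot\tau/\tau\le1/\tau$ and $-\dot\tau/\tau\le\lambda P$. Hence $\ddt(F/\tau)\le\Sigma/\tau$. By \eqref{F0} and \eqref{inttau},
\begin{equation}\label{final}
\frac{F(t)}{\tau(t)}\le C\delta+\Sigma\Big(\frac{\ell^2}\lambda+C\ell\Big)\le\Big(\frac{\Lambda A}\lambda+\frac C\ell\Big)\ell^2J\le\ell^2J\qquad\text{for }t\in\cI\cap[0,t_2],
\end{equation}
where we used \eqref{gain}.

In particular, $\|\Grad\vW\|_2^2\lesssim\ell^2J$ on $\cI\cap[0,t_2]$, and by continuity on all of $[0,t_2]$. This is a strict improvement of \eqref{Wboot}, so $t_2=t_*$. At $t=t_*$, inequality \eqref{final} reads $F_P(t_*,\tau_P)\le\tau_P\ell^2J=J/P$.
\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proposition}\label{prop:induction}
Under hypothesis \eqref{H}, we have on $\cI\cap[0,t_1)$
\begin{equation}\label{decay}
P_ke_{P_k}\le J_k\quad\text{for }k=0,\dots,k_*,\qquad\text{and}\qquad F_{P_*}(\cdot,\tau_{P_*})\le J_*/P_* .
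\end{equation}
\end{proposition}

\begin{proof}
If $P_k<\ell^7$, then Lemma \ref{lem:levels} and Proposition \ref{prop:stab} give $P_ke_{P_k}\le C\ell^7\delta\le J_k$. This covers $k=0$.

Now let $P_k\ge\ell^7$, and suppose that $P_je_{P_j}\le J_j$ for all $j<k$. Since $e_P$ is non-increasing in $P$, we have $P_ke_{P_k}\le(1+\theta)J_{k-1}\le2J_k$, and
\[
\int_{P_0}^{P_k}e_{P'}\,\mathrm dP'\le\theta\sum_{j<k}P_je_{P_j}\le\theta\sum_{j<k}J_j\le\frac{\theta}{(1+\theta)^{\bk}-1}J_k .
\]
By \eqref{lev2}, \eqref{coer} and the definition \eqref{constants} of $A$,
\[
\|\beta_{P_k}(\vr)\|_2^2\le(A-\theta)J_k+C\delta\le AJ_k .
\]
Thus \eqref{indhyp} holds, and Proposition \ref{prop:level} gives
\[
e_{P_k}\le F_{P_k}(\cdot,\tau_{P_k})\le J_k/P_k .
\]
This completes the induction. Since $P_*\simeq\delta^{-\sigma}$ exceeds $\ell^7$, the last step also gives the second claim in \eqref{decay}.
\end{proof}

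\subsection{Proof of Theorem \ref{thm:main}}

Let $F_*:=F_{P_*}(\cdot,\tau_{P_*})$, and define
\[
t_1:=\sup\big\{t\in[0,T]\ :\ F_*\le2J_*/P_*\text{ on }\cI\cap[0,t)\big\}.
\]
By Lemma \ref{lem:F}(i), $F_*$ has no upward jumps: there is $h>0$ such that
\begin{equation}\label{nojump}
F_*(t'')\le F_*(t')+J_*/P_*\qquad\text{for }t',t''\in\cI\text{ with }0\le t''-t'\le h .
\end{equation}
The number $h$ may depend on $\ve$ and on the solution. By Lemma \ref{lem:F}(iii), $F_*(0)\le C\delta^2\le J_*/P_*$. Hence $t_1>0$.

Since $e_{P_*}\le F_*$, hypothesis \eqref{H} holds for this $t_1$. Proposition \ref{prop:induction} then gives $F_*\le J_*/P_*$ on $\cI\cap[0,t_1)$. If $t_1<T$, we apply \eqref{nojump} with some $t'\in\cI\cap(t_1-h/2,t_1)$. This extends the bound $F_*\le2J_*/P_*$ beyond $t_1$, which contradicts the definition of $t_1$. Therefore $t_1=T$.

Proposition \ref{prop:stab} and Poincar\'e's inequality now give \eqref{mainest}. The convergence of the density follows from the lower bounds on $H(\vr\,|\,r)$ stated before \eqref{coer}. \qed

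\subsection{Proof of Corollary \ref{cor:single}}

Let $\cE_{0,a}$ denote the integral in \eqref{data}. Take $\alpha=32$ and
\[
\ve:=\max\big\{a^{1/32},\ \cE_{0,a}^{1/58}\big\}.
\]
Then $\ve\to0$ as $a\to0$, we have $a\le\ve^\alpha$, and \eqref{data} holds with $c_0=1$. For small $a$, the balls $D_n$ are disjoint and contained in $\Omega$. Theorem \ref{thm:main} applies and gives the claim. \qed

\end{document}
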